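\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{subsection}
\numberwithin{lemma}{subsection}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}


\begin{document}

\title{Pseudo-random Taylor series whose zeroes obey Gaussian statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the zeroes of some explicit Taylor series on the scale of the
distance between neighbouring zeroes. In 1967, Chen and Littlewood placed the
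zeroes of
\[
\sum_{n\ge 0} e^{2\pi\im n^\beta}\,\frac{z^n}{n!}\,,\qquad 1<\beta<\tfrac32\,,
\]
along a spiral, and left the range $\frac32\le\beta<2$ open. We show that their
picture survives at $\beta=\frac32$ and breaks down completely for
$\frac32<\beta<2$. In the latter range, along explicit circles, the zeroes have
the local statistics of the zeroes of the Gaussian entire function. Every
finite configuration of points is approximated by zeroes in every distant disk
of radius $C|z|^{\beta-1}$.

The same method shows that, for $\beta>1$, the zeroes of
$\sum e^{2\pi\im n(\log n)^\beta}z^n$ near the unit circle converge, together
with all their correlation functions, to the determinantal process with the
Bergman kernel.
\end{abstract}

\section{Introduction}

Put $e(t)=e^{2\pi\im t}$, and consider the entire functions
\[
F_\xi(z)=\sum_{n\ge0}\xi(n)\,\frac{z^n}{n!}\,,\qquad |\xi(n)|=1\,.
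\]
For many random and arithmetic multipliers $\xi$, the zeroes of $F_\xi$ are
equidistributed with respect to $\rd r\,\rd\theta/2\pi$. Their mean spacing near
a point $z$ is then of order $\sqrt{|z|}$. We ask what the zeroes look like on
this scale, and whether a deterministic sequence can imitate a random one
there. The following is known.

\medskip\noindent
(a) For independent coefficients, the local statistics of zeroes are those of a
Gaussian analytic function (see Ledoan--Merkli--Starr~\cite{LMS} and
Tao--Vu~\cite{TV} for results of this kind).

\medskip\noindent
(b) In Nassif's example, where $\xi(n)=e(qn^2)$ and $q$ is a quadratic
irrationality, the zeroes form a slowly varying lattice~\cite{Nassif,Tims}.

\medskip\noindent
(c) For $\xi(n)=e(n(\log n)^\beta)$ with $\beta>1$, and for $\xi(n)=e(n^\beta)$
with $1<\beta<\frac32$, the zeroes are regularly spaced along a spiral
(Chen--Littlewood~\cite{CL}).

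\medskip\noindent
(d) For $\xi(n)=e(n^\beta)$ with any non-integer $\beta>1$, the arguments of the
zeroes are equidistributed (Borichev--Nishry--Sodin~\cite{BNS}). Benatar,
Borichev and S\-o\-d\-i\-n~\cite{BBS1,BBS2} gave a general spectral condition for this
property. For several other sequences, they also proved equidistribution on
local scales larger than the mean spacing.

\medskip
In the deterministic cases (b) and (c), the fine structure is rigid. Chen and
Littlewood singled out the range $\frac32\le\beta<2$ as an unsolved problem.
Result (d) settles its macroscopic part. In \cite[Section~6]{BNS}, the authors
ask how much of the fine description in~\cite{CL} remains valid in this range,
even for $\beta=\frac32$. We answer this question in (i) and (ii) below, and
then apply the method in the unit disk.

\medskip\noindent
(i) For $\xi(n)=e(n^{3/2})$, the zeroes still follow a spiral, and we locate
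each of them.

\medskip\noindent
(ii) For $\xi(n)=e(n^\beta)$ with $\frac32<\beta<2$, no local pattern is
excluded. Along explicit circles, the zeroes are distributed like those of the
Gaussian entire function.

\medskip\noindent
(iii) For $\xi(n)=e(n(\log n)^\beta)$ with $\beta>1$, the zeroes of
$\sum\xi(n)s^n$ in the unit disk are asymptotically determinantal, with no
exceptional set of radii.

\medskip\noindent
We know of no earlier proof of Gaussian or determinantal statistics for the
zeroes of a deterministic Taylor series of this classical type.

As in \cite{CL} and \cite{BNS}, we apply the Poisson summation to the central
group of terms. For $\xi(n)=e(n^\beta)$ and $|z|=R$, this produces about
$R^{\beta-3/2}$ terms, too many to control when $\beta>\frac32$. The key
observation concerns the radii at which the second derivative of the phase
equals $1/Q$, with $Q$ an even integer. At distance $D\sqrt R$ from such a
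radius, the summation \emph{modulo $Q$} produces only about $D$ terms. If $D$
grows slowly, their phases behave like independent random variables as
$\arg z$ varies.

Summation modulo the denominator of the second derivative comes from the work
of Bombieri and Iwaniec~\cite{BI}. Short dual sums with independent phases
were used by Hughes and Rudnick~\cite{HR} for lattice points, and by Lutsko and
Technau~\cite{LT} for fractional parts of slowly growing sequences. Our
combination of a Vandermonde determinant with van der Corput's lemma is close
in spirit to~\cite{LT}.

\section{Main results}

\subsection{}
We begin with the last exponent for which the zeroes are ordered.

\begin{theorem}\label{thm:32}
Let $\xi(n)=e(n^{3/2})$, and put
\[
r_n=n+\tfrac{25}{54}\,,\qquad p_n=-r_n\,e\bigl(-\tfrac32\sqrt{r_n}\,\bigr)\,.
\]
For all large $n$, the disk $\{|z-p_n|<\frac12\sqrt n\,\}$ contains exactly one
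zero of $F_\xi$, and this zero is simple. Only finitely many zeroes lie outside
these disks.
\end{theorem}

\subsection{}
To view $F_\xi$ near the point $z=Re(\theta)$ on the scale of the mean spacing,
we put
\[
F^z(w)=\sqrt{2\pi}\,R^{1/4}\,e^{-R-w\sqrt R}\,F_\xi\bigl(ze^{w/\sqrt R}\bigr)\,,
\qquad w\in\bC\,.
\]
The zeroes of $F^z$ are the rescaled zeroes of $F_\xi$. We compare $F^z$ with
\[
G(w)=\pi^{1/4}e^{w^2/4}\sum_{n\ge0}\zeta_n\,\frac{(w/\sqrt2)^n}{\sqrt{n!}}\,,
\]
where $\zeta_n$ are independent standard complex Gaussian variables. Up to a
dilation and a zero-free factor, this is the Gaussian entire
function~\cite{HKPV}.

Convergence in law of holomorphic functions refers to the topology of locally
uniform convergence. By Hurwitz's theorem, if the limit is almost surely not
the zero function, then the counting measures of zeroes also converge in law,
in the vague topology.

For $\frac32<\beta<2$ and an even integer $Q$, put
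\[
R_Q=\bigl(\beta(\beta-1)Q\bigr)^{1/(2-\beta)}\,.
\]
This is the point where the second derivative of $t^\beta$ equals $1/Q$.

\begin{theorem}\label{thm:gauss}
Let $\xi(n)=e(n^\beta)$, $\frac32<\beta<2$. Let $Q\to\infty$ through even
integers, and let
\[
R=R_Q+D\sqrt{R_Q}\,,\qquad |D|\to\infty\,,\qquad \log|D|=o(\log Q)\,.
\]
Let $\theta$ be uniformly distributed on an interval $J$, which may depend on
$Q$, with $1/Q\le|J|\le1$. Then $F^{Re(\theta)}$ converges in law to $G$. In
particular, the rescaled zeroes of $F_\xi$ converge in law to the zeroes of $G$.
\end{theorem}

The only randomness here is the choice of the point of observation on an arc.
For a fixed choice such as $D=\log Q$, both the distance between consecutive
circles and the length of the shortest admissible arcs are of order
$R^{\beta-1}$. This leads to a universality theorem in the sense of Voronin.

\begin{theorem}\label{thm:univ}
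Let $\xi(n)=e(n^\beta)$, $\frac32<\beta<2$. There is a constant $C=C(\beta)$
with the following property. Given an entire function $\Phi$ and numbers
$\rho,\e>0$, every disk $\{|z-z_0|<C|z_0|^{\beta-1}\}$ with sufficiently large
$|z_0|$ contains a point $z$ such that
\[
\max_{|w|\le\rho}\,\bigl|F^z(w)-\Phi(w)\bigr|<\e\,.
\]
\end{theorem}

Taking a polynomial for $\Phi$, we see that every finite configuration of
points occurs among the rescaled zeroes, up to an arbitrarily small error, in
each of these disks. For instance, there are arbitrarily large holes and
arbitrarily tight clusters with any number of zeroes. So $\beta=\frac32$ is the
exact end of the Chen--Littlewood regime.

The radii covered by Theorem~\ref{thm:gauss} form a set of density zero. We
expect the same limit for most radii, but we cannot prove this: for a typical
radius, the dual sums are too long for the method of moments. The next two
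theorems do describe typical points.

\subsection{}
Consider the series
\[
f_\xi(s)=\sum_{n\ge1}\xi(n)s^n\,,\qquad |s|<1\,.
\]
We view it near the boundary point $e(\theta)$ through the functions
\[
f^{H,\theta}(w)=H^{-1/2}f_\xi\bigl(e(\theta)e^{-w/H}\bigr)\,,\qquad
w\in\bH=\{\Re w>0\}\,.
\]
Let $G_+$ be the Gaussian analytic function on $\bH$ with covariance
$(w+\bar w')^{-1}$. Up to a conformal map and a zero-free factor, it is the
series $\sum\zeta_ns^n$. By the theorem of Peres and Vir\'ag~\cite{PV}, its
zeroes form the determinantal process with the Bergman kernel
$\pi^{-1}(w+\bar w')^{-2}$.

\begin{theorem}\label{thm:disk}
Let $\xi(n)=e(n(\log n)^\beta)$, $\beta>1$, and let $\theta$ be uniformly
distributed on a fixed interval $J\subset[0,1]$. Then $f^{H,\theta}$ converges
in law to $G_+$ as $H\to\infty$. Moreover, for every $m$ and every continuous
compactly supported function $\psi$ on $\bH^m$,
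\[
\lim_{H\to\infty}\frac1{|J|}\int_J\sum\psi(w_1,\dots,w_m)\,\rd\theta
=\int_{\bH^m}\psi\,\det\Bigl[\frac1{\pi(w_i+\bar w_j)^2}\Bigr]_{i,j\le m}\,.
\]
The sum is over ordered $m$-tuples of different zeroes of $f^{H,\theta}$,
listed with multiplicities. The integral on the right is with respect to
Lebesgue measure.
\end{theorem}

The case $m=1$, summed over dyadic annuli, shows that $f_\xi$ has
\[
\frac{|J|+o(1)}{2(1-r)}\,,\qquad r\to1\,,
\]
zeroes in the sector $\{te(\theta)\colon t\le r,\ \theta\in J\}$.

The condition $\beta>1$ is sharp. For $\beta=1$, the classical
Hardy--Littlewood estimate \cite[Chapter~V, \S4]{Zygmund} bounds the partial
sums $\sum_{n\le N}\xi(n)e(n\theta)$ by $C\sqrt N$. The values
$f^{H,\theta}(1)$ are then uniformly bounded and cannot have a Gaussian limit.

\subsection{}
Finally, the method gives elementary multipliers for which the entire function
$F_\xi$ is Gaussian near most points of the plane.

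\begin{theorem}\label{thm:block}
For $4^j\le n<4^{j+1}$, $j\ge1$, let $d_n$ be the least non-negative residue of
$n$ modulo $j2^j$, and put $\xi(n)=e(4^{-j}d_n^3)$. For $n<4$, put $\xi(n)=1$.
If $z$ is uniformly distributed in the disk $\{|z|\le r\}$, then $F^z$
converges in law to $G$ as $r\to\infty$.
\end{theorem}

\section{Local approximation}

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when
$a\lesssim b\lesssim a$.

\subsection{}
Given $R\ge0$ and $H>0$, put $x_n=(n-R)/H$ and
\[
X(\phi)=H^{-1/2}\sum_n\xi(n)\,e(n\theta)\,\phi(x_n)\,.
\]
For $R=0$, we have $f^{H,\theta}(w)=X(e^{-wx})$. When dealing with $F_\xi$, we
always take $H=\sqrt R$. Fix a smooth function $\eta$ supported on $[-2,2]$ and
equal to $1$ on $[-1,1]$.

\begin{lemma}\label{lem:central}
As $R\to\infty$, uniformly in $\theta$ and locally uniformly in $w$,
\[
F^z(w)=X\bigl(\eta(x/\log R)\,e^{-x^2/2+wx}\bigr)+o(1)\,.
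\]
\end{lemma}

\begin{proof}
With $\pi_n=\sqrt{2\pi R}\,e^{-R}R^n/n!$, we have
\[
F^z(w)=R^{-1/4}\sum_n\xi(n)e(n\theta)\,\pi_n\,e^{wx_n}\,.
\]
For $|x_n|\le2\log R$, Stirling's formula gives
\[
\pi_n=e^{-x_n^2/2}\bigl(1+O(R^{-1/2}\log^3R)\bigr)\,.
\]
The sequence $\pi_n$ is log-concave, so $\pi_n\le e^{-|x_n|\log R/3}$ for
$|x_n|\ge\log R$. The total error is $O(R^{-1/4}\log^3R)$.
\end{proof}

\subsection{}
Let $W$ be the complex white noise on $\bR$. Thus $W(\phi)$ is linear in $\phi$
and is a circular complex Gaussian variable with variance $\|\phi\|_2^2$.
Comparing covariances, we have, in law,
\[
G(w)=W\bigl(e^{-x^2/2+wx}\bigr)\,,\qquad
G_+(w)=W\bigl({\bf 1}_{\{x>0\}}e^{-wx}\bigr)\,.
\]
If $\theta$ is uniform on an interval $J$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\bE|X(\phi)|^2\le\frac1{|J|\,H}\sum_n|\phi(x_n)|^2\,.
\end{equation}
For short intervals $J$, we will use instead the bound
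\begin{equation}\label{eq:meansq}
\bE|X(\phi)|^2\lesssim\int_\bR\ \max_{|x'-x|\le1}
\bigl(|\phi(x')|+|\phi'(x')|\bigr)^2\,\rd x\,,
\end{equation}
for smooth $\phi$ supported on $[-2\log R,2\log R]$. When $J$ is fixed,
\eqref{eq:meansq} follows from \eqref{eq:parseval}.

\begin{lemma}\label{lem:soft}
{\rm (a)} Let $H=\sqrt R\to\infty$. If \eqref{eq:meansq} holds and
$X(\phi)\to W(\phi)$ in law for every $\phi\in C_0^\infty(\bR)$, then
$F^z\to G$ in law.

\smallskip\noindent
{\rm (b)} Let $R=0$, $H\to\infty$, and let $J$ be fixed. If
$X(\phi)\to W(\phi)$ in law for every $\phi\in C_0^\infty(0,\infty)$, then
$f^{H,\theta}\to G_+$ in law.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:central} and \eqref{eq:meansq}, the second moments
$\bE|F^z(w)|^2$ are locally uniformly bounded. By the mean value inequality and
Montel's theorem, the laws of $F^z$ are tight.

The same two estimates show that any finite linear combination of values of
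$F^z$ is approximated in $L^2(\bP)$, uniformly for large $R$, by variables
$X(\phi)$ with $\phi\in C_0^\infty(\bR)$. Hence it converges in law to the same
combination of values of $G$. The Cram\'er--Wold theorem then identifies the
limit.

Part (b) is proved in the same way, using \eqref{eq:parseval}.
\end{proof}

\section{Exponential sums}

In this section, $R$, $H$, a positive integer $Q$ and a smooth real function
$h$ depend on an index that tends to infinity. We fix $\phi\in C_0^\infty(\bR)$
and a compact interval $I$ whose interior contains the support of $\phi$. We put
\[
T=H/Q\,,\qquad u=Q\theta\,,\qquad \kappa(x)=Qh'(R+Hx)\,.
\]

\subsection{}
Our first two assumptions are as follows.

\medskip\noindent
{\bf (A)} For $x_n\in I$, we have $\xi(n)=\chi(n)e(h(n))$, where
\[
\chi(n)=Q^{-1/2}\sum_{j\bmod Q}\e_j\,e(-jn/Q)\,,\qquad|\e_j|=1\,.
\]
{\bf (B)} $T\to\infty$, and for some $k\ge1$ we have $|\kappa'|\asymp k$ and
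$\kappa^{(r)}=O_r(k)$, $r\ge2$, on $I$.

\medskip
Let $x(v)$, $v\in\kappa(I)$, be the function inverse to $\kappa$, and put
\[
t(v)=R+Hx(v)\,,\qquad \Psi(v)=h(t(v))-\frac{v\,t(v)}Q\,.
\]
Since $Qh'(t(v))=v$, we have $\Psi'(v)=-t(v)/Q$. We also put
\[
a_j(u)=\phi\bigl(x(j-u)\bigr)\,\bigl|x'(j-u)\bigr|^{1/2}\,,
\]
with $a_j(u)=0$ when $j-u\notin\kappa(I)$. For each $u$, there are $O(k)$
non-zero terms, and
\begin{equation}\label{eq:a}
|a_j|+|a_j'|\lesssim k^{-1/2}\,,\qquad
\sum_j|a_j(u)|^2=\|\phi\|_2^2+O(1/k)\,.
\end{equation}
The second relation holds because the left-hand side is a Riemann sum.

\begin{lemma}\label{lem:dual}
Under {\rm (A)} and {\rm (B)}, uniformly in $\theta$,
\[
X(\phi)=e(\pm\tfrac18)\sum_{j\in\bZ}\e_j\,a_j(u)\,e\bigl(\Psi(j-u)\bigr)
+O\bigl(\|\phi\|_{C^N}/T\bigr)\,,
\]
where the sign is that of $\kappa'$ and $N$ is a numerical constant.
\end{lemma}

\begin{proof}
Put $\Phi_v(x)=h(R+Hx)-v(R+Hx)/Q$, so that $\Phi_v'=T(\kappa-v)$. Inserting the
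expansion of $\chi$ and applying the Poisson summation to each term, we get
\[
X(\phi)=\sqrt T\,\sum_{j\in\bZ}\e_j\int\phi(x)\,e\bigl(\Phi_{j-u}(x)\bigr)\,\rd x\,.
\]

Let $v=j-u\in\kappa(I)$. The function $\Phi_v/(Tk)$ has bounded derivatives on
$I$, and its second derivative is bounded away from zero. By the stationary
phase formula \cite[Theorem~7.7.5]{Hor}, the integral equals
\[
T^{-1/2}\,e(\pm\tfrac18)\,a_j(u)\,e(\Psi(v))+O\bigl((Tk)^{-3/2}\bigr)\,.
\]
There are $O(k)$ such $j$, and their errors contribute $O(1/T)$ to $X(\phi)$.

Now let $v$ lie at distance $d>0$ from $\kappa(I)$. Then
$|\Phi_v'|\gtrsim T(k+d)$ on the support of $\phi$. Two integrations by parts
bound the integral by $O(T^{-2}(k+d)^{-2})$. These terms contribute
$O(T^{-3/2})$.
\end{proof}

\subsection{}
The third assumption makes the phases $\Psi(j-u)$ independent.

\medskip\noindent
{\bf (C)} There are real numbers $t_0$, $v_0$, $V$, $M$, depending on the
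index, with
\[
|V|\to\infty\,,\qquad M\to\infty\,,\qquad \log|V|=o(\log M)\,,
\]
and fixed numbers $\gamma>0$ and $b_r\ne0$, such that the following holds with
$y=(v-v_0)/V$. On $\kappa(I)$, we have $y=1+o(1)$ and $|t(v)-t_0|\asymp QM$. The
function $t(v)-t_0$ has a zero-free holomorphic extension to the disk
$|y-1|\le\frac12$, and uniformly in this disk,
\[
t^{(r)}(v)=(b_r+o(1))\,(t(v)-t_0)\,(|V|y)^{-\gamma r}\,,\qquad r=1,2,\dots
\]

\medskip
Note that (B) and (C) imply $k\lesssim|V|$.

\begin{lemma}\label{lem:indep}
Assume {\rm (B)} and {\rm (C)}, and fix $s$ and $A$. Let $j_1,\dots,j_s$ be
distinct integers, and let $c_1,\dots,c_s$ be non-zero integers with
$|c_i|\le A$. Let $U$ be an interval of length at most $1$ on which all
$j_i-u$ lie in $\kappa(I)$. Then, for every $a\in C^1(U)$ with
$|a|+|a'|\le1$,
\[
\int_Ua(u)\,e\Bigl(\sum_{i=1}^sc_i\Psi(j_i-u)\Bigr)\,\rd u=O_{s,A}(k^{-A})\,.
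\]
\end{lemma}

\begin{proof}
Integrating by parts, we may assume that $a=1$. Denote the phase by $P(u)$, and
put
\[
y_i=\frac{j_i-u-v_0}V\,,\qquad m_i=\frac{t(j_i-u)-t_0}Q\,.
\]
Then $|m_i|\asymp M$. By (C), for $r\ge1$,
\begin{equation}\label{eq:der}
P^{(r+1)}(u)=(-1)^r\,b_r\,|V|^{-\gamma r}\sum_{i=1}^sc_i\,m_i\,g_r(y_i)\,,
\end{equation}
where the holomorphic functions $g_r$ tend to $y^{-\gamma r}$ uniformly in the
disk $|y-1|\le\frac12$.

Passing to divided differences, we write
\[
\det\bigl[g_r(y_i)\bigr]_{r,i\le s}
=\prod_{i<i'}(y_{i'}-y_i)\cdot\det\bigl[\,g_r[y_1,\dots,y_i]\,\bigr]_{r,i\le s}\,.
\]
All $y_i$ tend to $1$. So the last determinant tends to a non-zero multiple of
the Wronskian of $y^{-\gamma},\dots,y^{-s\gamma}$ at $y=1$. This Wronskian is
the Vandermonde determinant of the distinct exponents, and it does not vanish.
Since $|y_i-y_{i'}|\ge1/|V|$, the determinant on the left is
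$\gtrsim|V|^{-s^2}$ in absolute value.

The entries $g_r(y_i)$ are bounded. By Cramer's rule and \eqref{eq:der}, for
each $u\in U$ there is an $r\le s$ with
\[
|P^{(r+1)}(u)|\gtrsim M|V|^{-\gamma r-s^2}\,.
\]
By \eqref{eq:der} again, $|P^{(r+2)}|\lesssim M|V|^{-\gamma r}$ on $U$. Hence
the lower bound persists, with the same $r$, in a neighbourhood of $u$ of
radius $c|V|^{-s^2}$.

Van der Corput's lemma \cite[Chapter~VIII, \S1.2]{Stein} states that the
integral of $e(P)$ over an interval on which $|P^{(l)}|\ge\lambda$, $l\ge2$, is
$O_l(\lambda^{-1/l})$. We split $U$ into $O(|V|^{s^2})$ intervals and apply the
lemma on each of them. This gives
\[
\Bigl|\int_Ue(P)\Bigr|\lesssim|V|^{s^2}\bigl(M|V|^{-\gamma s-s^2}\bigr)^{-1/(s+1)}\,.
\]
Since $\log|V|=o(\log M)$, the right-hand side is $O(|V|^{-A})$.
\end{proof}

\subsection{}
We can now prove the central limit theorem on which
Theorems~\ref{thm:gauss}--\ref{thm:block} rest.

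\begin{lemma}\label{lem:clt}
Assume {\rm (A)}, {\rm (B)}, {\rm (C)}, and let $k\to\infty$. Let $\theta$ be
uniform on an interval $J$ with $Q|J|\gtrsim1$. Then $X(\phi)\to W(\phi)$ in
law.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual}, it suffices to consider
\[
Y(u)=\sum_j\e_j\,a_j(u)\,e(\Psi(j-u))\,.
\]
Split the range of $u$ into intervals $U$ with $1\lesssim|U|\le1$. On each of
them, only $O(k)$ functions $a_j$ are not identically zero. Since $k\to\infty$,
for these $j$ the points $j-u$ stay in $\kappa(I)$ for all $u\in U$.

Expand $Y^p\,\overline Y{}^{\,p'}$ into $O(k^{p+p'})$ terms. If the two
multisets of indices in a term differ, then after cancellation its phase has
the form considered in Lemma~\ref{lem:indep}. Taking $A>p+p'$, we see that the
integrals of all such terms over $U$ add up to $o(1)$.

The remaining terms occur only for $p=p'$. By \eqref{eq:a}, their sum is
\[
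p!\,\Bigl(\sum_j|a_j(u)|^2\Bigr)^p+O(1/k)=p!\,\|\phi\|_2^{2p}+O(1/k)\,.
\]
Thus all mixed moments of $Y$ converge to those of $W(\phi)$, and these moments
determine the Gaussian law.
\end{proof}

\section{Proof of Theorem~\ref{thm:32}}

\subsection{}
We apply Lemma~\ref{lem:dual} with $Q=1$, $\chi=1$, $h(t)=t^{3/2}$ and $k=1$.
Put $\mu=\frac32\sqrt R$. Then $t(v)=\frac49v^2$ and $\Psi(v)=-\frac4{27}v^3$.
Uniformly for $|x|\le3\log R$, we have $\kappa'=\frac34+o(1)$ and
\[
x(v)=\tfrac43(v-\mu)+O\bigl(R^{-1/2}\log^2R\bigr)\,.
\]

Split the test function of Lemma~\ref{lem:central} by a smooth partition of
unity into pieces supported on intervals of bounded length. The constants in
(B) are uniform over the pieces, and the $C^N$-norms of the pieces have a
bounded sum. Therefore
\begin{equation}\label{eq:32}
F^z(w)=\frac{2e(1/8)}{\sqrt3}\sum_{v\in\bZ-\theta}e\bigl(-\tfrac4{27}v^3\bigr)\,
e^{-\frac89(v-\mu)^2+\frac43(v-\mu)w}+o(1)\,,
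\end{equation}
uniformly in $\theta$ and locally uniformly in $w$. For $w=0$, a formula of
this kind appears in \cite[Section~6]{BNS}.

Take $z=p_n$, so that $R=r_n$ and $\theta=\frac12-\mu$. Then $m=v-\mu$ runs
over $\bZ+\frac12$. The terms with $m=\pm\frac12$ have opposite coefficients,
because
\[
\tfrac4{27}\bigl[(\mu+\tfrac12)^3-(\mu-\tfrac12)^3\bigr]=R+\tfrac1{27}=n+\tfrac12\,.
\]
Put $\zeta=\frac43w$ and $q=e^{-8/9}$. Up to a factor of constant modulus and an
error $o(1)$, the function $F^{p_n}(w)$ equals
\[
\Theta(\zeta)=\sum_{m\in\bZ+1/2}\sigma_m\,q^{m^2-1/4}\,e^{m\zeta}\,,\qquad
|\sigma_m|=1\,,\quad\sigma_{\pm1/2}=\pm1\,.
\]
The functions $\Theta$ of this form make up a compact family.

\subsection{}
We claim that every such $\Theta$ has exactly one zero in the rectangle
\[
\Pi=\bigl\{|\Re\zeta|\le\tfrac89,\ |\Im\zeta|\le\pi\bigr\}\,,
\]
and that this zero lies in the disk $|\zeta|<0.6$.

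On the line $\Re\zeta=\pm\frac89$, the modulus of the $m$-th term is
$q^{(m\mp1/2)^2-1/2}$. Since $2\sum_{l\ge1}q^{l^2}<0.89$, the term with
$m=\pm\frac12$ exceeds the sum of the moduli of all the others. The function
$e^{\zeta/2}\Theta$ is a holomorphic function of $e^\zeta$. By the argument
principle, it has exactly one zero per period in the strip
$|\Re\zeta|\le\frac89$.

On the circle $|\zeta|=0.6$, the two central terms give
\[
|2\sinh(\zeta/2)|\ge2\sin0.3>0.59\,,
\]
while the sum of the remaining terms is at most
\[
2q^2\cosh0.9+2q^6\cosh1.5+2q^{12}\cosh2.1+\dots<0.52\,.
\]
Rouch\'e's theorem puts a zero inside this circle, and the claim follows.

By compactness and Hurwitz's theorem, there is a fixed neighbourhood of $\Pi$ in
which, for all large $n$, the function $F^{p_n}$ has exactly one zero. This zero
satisfies $|\zeta|<0.62$. The disk $\{|z-p_n|<\frac12\sqrt n\,\}$ corresponds,
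up to $o(1)$, to the disk $|\zeta|<\frac23$. This proves the first assertion.

It remains to check that the images of these neighbourhoods of $\Pi$ cover the
exterior of some disk. Let $z=Re(\theta)$ with large $R$. Changing $R$ by at
most $(\frac23+o(1))\sqrt R$, we reach a point of the spiral
$\frac32\sqrt R+\theta\in\bZ+\frac12$. Moving along the spiral and changing the
radius by at most $\frac12$, we reach some $p_n$. In this second step, the
argument changes by at most $(\frac{3\pi}4+o(1))/\sqrt R$. So
$z=p_ne^{w/\sqrt{r_n}}$, where $\frac43w$ is within $o(1)$ of $\Pi$.
\hfill$\Box$

\section{Proof of Theorems~\ref{thm:gauss} and~\ref{thm:univ}}

\subsection{}
We verify the assumptions of Lemma~\ref{lem:clt} with
\[
H=\sqrt R\,,\qquad\chi(n)=e\Bigl(\frac{n^2}{2Q}\Bigr)\,,\qquad
h(t)=t^\beta-\frac{t^2}{2Q}\,.
\]
Since $Q$ is even, $\chi$ has period $Q$. For $l\not\equiv0\pmod Q$, we have
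\[
\sum_{n\bmod Q}\chi(n+l)\,\overline{\chi(n)}
=\chi(l)\sum_{n\bmod Q}e(ln/Q)=0\,.
\]
Hence all Fourier coefficients of $\chi$ have modulus $Q^{-1/2}$. This is (A).

Next, $Q\asymp R^{2-\beta}$, so $T\asymp R^{\beta-3/2}\to\infty$. This is the
place where we need $\beta>\frac32$. By the definition of $R_Q$,
\[
Qh''(t)=(t/R_Q)^{\beta-2}-1\,.
\]
For $t=R+Hx$ with $x\in I$, we have $t-R_Q=(D+x+o(1))\sqrt{R_Q}$. Therefore
\[
\kappa'(x)=(\beta-2+o(1))\,D\,,\qquad
\kappa^{(r)}(x)=O\bigl(R^{1-r/2}\bigr)=O(1)\,,\quad r\ge2\,.
\]
This is (B), with $k=|D|\to\infty$.

To check (C), put
\[
t_0=R_Q\,,\qquad v_0=Qh'(R_Q)\,,\qquad V=-\tfrac{2-\beta}2\,D^2\,,\qquad M=|D|\,T\,.
\]
The assumption on $D$ gives $\log|V|=o(\log M)$. With $s=t/R_Q-1$,
\[
Qh'(t)-v_0=R_Q\Bigl[\frac{(1+s)^{\beta-1}-1}{\beta-1}-s\Bigr]
=-\tfrac{2-\beta}2\,R_Q\,\omega(s)^2\,,
\]
where $\omega(s)=s+O(s^2)$ is holomorphic near the origin. Thus
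$\omega(s)=D\sqrt{y/R_Q}$. Inverting $\omega$, we see that $t(v)$ is holomorphic
for $|y-1|\le\frac34$, and that there
\[
t(v)-t_0=D\sqrt{R_Q}\,\bigl(\sqrt y+o(1)\bigr)\,.
\]
In particular, $y=1+o(1)$ and $|t(v)-t_0|\asymp QM$ on $\kappa(I)$. By Cauchy's
estimates, we may differentiate the last relation for $|y-1|\le\frac12$. This
gives (C), with $\gamma=1$ and
\[
b_r=(-1)^r\,\tfrac12\bigl(\tfrac12-1\bigr)\cdots\bigl(\tfrac12-r+1\bigr)\ne0\,.
\]
By Lemma~\ref{lem:clt}, $X(\phi)\to W(\phi)$ in law for every
$\phi\in C_0^\infty(\bR)$.

\subsection{}
To apply Lemma~\ref{lem:soft}, we still need \eqref{eq:meansq}. It suffices to
treat an interval $J$ of length $1/Q$. Let $\theta_0$ be its centre. Gallagher's
inequality \cite[Lemma~1]{Gallagher} states that
\[
\int_J\Bigl|\sum_nc_ne(n\theta)\Bigr|^2\rd\theta\lesssim
\frac1{Q^2}\int_\bR\Bigl|\sum_{t<n\le t+Q}c_ne(n\theta_0)\Bigr|^2\rd t\,.
\]
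We use it with $c_n=H^{-1/2}\xi(n)\phi(x_n)$.

For $|t-R|\le3\sqrt R\log R$, the second derivative of $t^\beta$ is
$\asymp1/Q$. By the second derivative test \cite[Theorem~5.9]{Titchmarsh}, the
sum of $e(n^\beta+n\theta_0)$ over any interval of length at most $Q$ in this
range is $O(\sqrt Q)$. Since $Q\le H$, summation by parts bounds the inner sum by
\[
C\sqrt{Q/H}\,\max_{|x'-x|\le1}\bigl(|\phi(x')|+|\phi'(x')|\bigr)\,,\qquad
x=(t-R)/H\,.
\]
Integrating in $t$ and multiplying by $Q$, we get \eqref{eq:meansq}.
Theorem~\ref{thm:gauss} now follows from Lemma~\ref{lem:soft}(a).
\hfill$\Box$

\subsection{}
We deduce Theorem~\ref{thm:univ} in the way Bagchi~\cite{Bagchi} derived
Voronin's theorem from a limit law.

The open set
\[
\mathcal O=\bigl\{F\ \text{entire}\colon\max_{|w|\le\rho}|F-\Phi|<\e\bigr\}
\]
contains a function of the form $e^{w^2/4}p(w)$, where $p$ is a polynomial. For
large $L$, the tail $n>L$ of the series defining $G$ is small on
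$\{|w|\le\rho\}$ with positive probability. Independently of this, the
coefficients $\zeta_0,\dots,\zeta_L$ are close to any prescribed values with
positive probability. Hence $\bP\{G\in\mathcal O\}>0$.

Take $D=\log Q$ in Theorem~\ref{thm:gauss}. That theorem holds for every choice
of the intervals $J$. So, for all large even $Q$, every interval of length $1/Q$
contains a $\theta$ with $F^{Re(\theta)}\in\mathcal O$.

Given $z_0$, choose an even $Q$ with $R_Q\le|z_0|<R_{Q+2}$. The quantities
$R_{Q+2}-R_Q$, $D\sqrt{R_Q}$ and $R/Q$ are all $O(|z_0|^{\beta-1})$. So the
disk $\{|z-z_0|<C|z_0|^{\beta-1}\}$ contains one of the corresponding arcs.
\hfill$\Box$

\section{Proof of Theorem~\ref{thm:disk}}

\subsection{}
Here $R=0$, $Q=1$, $\chi=1$, $h(t)=t(\log t)^\beta$ and $I\subset(0,\infty)$.
Assumption (A) is immediate. With $s=\log t$, we have
\[
h'(t)=s^\beta+\beta s^{\beta-1}\,,
\]
so (B) holds with $T=H$ and $k=(\log H)^{\beta-1}\to\infty$.

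For (C), take $t_0=v_0=0$, $V=(\log H)^\beta$ and $M=H$. In the variable
$\sigma=s/\log H$, the equation $h'(t)=v$ reads
\[
\sigma^\beta+\frac{\beta}{\log H}\,\sigma^{\beta-1}=y\,.
\]
For $|y-1|\le\frac34$, it has a holomorphic solution $\sigma=y^{1/\beta}+o(1)$.
Put $\gamma=1-1/\beta$. By Cauchy's estimates, for $|y-1|\le\frac12$,
\[
s'(v)=\bigl(\beta^{-1}+o(1)\bigr)(Vy)^{-\gamma}\,,\qquad
s^{(r)}(v)=O\bigl(V^{1/\beta-r}\bigr)=o\bigl(V^{-\gamma r}\bigr)\,,\quad r\ge2\,.
\]
Since $t=e^s$, it follows that $t^{(r)}=(1+o(1))\,t\,(s')^r$. This is (C), with
$b_r=\beta^{-r}$.

Lemmas~\ref{lem:clt} and~\ref{lem:soft}(b) now give $f^{H,\theta}\to G_+$ in
law.

\subsection{}
To pass to correlation functions, we need to bound all moments of the number of
zeroes in a compact set. For this purpose, we may take $J=[0,1]$. We write
$f=f^{H,\theta}$. By \eqref{eq:parseval}, for each $\delta>0$,
\begin{equation}\label{eq:line}
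\bE|f(\delta+\im y)|^2=O_\delta(1)\quad\text{uniformly in }y\in\bR\,.
\end{equation}

\begin{lemma}\label{lem:hole}
There is a $c>0$ such that, for every $p$, all large $H$ and all $A\ge2$,
\[
\bP\Bigl\{\max_{|y|\le A^2}|f(1+\im y)|\le c\Bigr\}\le C_pA^{-p}\,.
\]
\end{lemma}

\begin{proof}
Fix $\phi\in C_0^\infty(0,\infty)$ with $\|\phi\|_2=1$. Fix a non-negative
Schwartz function $g$ with integral $1$ whose Fourier transform
$\widehat g(x)=\int g(y)e^{-\im xy}\,\rd y$ is supported on $[-1,1]$. By (B),
the points $\lambda_j=x(j-u)$ satisfy
\[
|\lambda_j-\lambda_{j'}|\ge c_1|j-j'|/k\,.
\]
Put $B=\min(A,2k/c_1)$ and
\[
S=\int_\bR\bigl|X(\phi\,e^{-\im yx})\bigr|^2\,g(y/B)\,\frac{\rd y}B\,.
\]

For the test function $\phi\,e^{-\im yx}$, the error in Lemma~\ref{lem:dual} is
$O((1+|y|)^N/H)$. Since $B^N=o(H)$, we get
$\sqrt S=\sqrt{S_0+S_1}+o(1)$, where $S_0=\sum|a_j|^2=1+o(1)$ and
\[
S_1=\sum_{j\ne j'}b_{jj'}\,e\bigl(\Psi(j-u)-\Psi(j'-u)\bigr)\,,\qquad
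b_{jj'}=a_j\,\bar a_{j'}\,\widehat g\bigl(B(\lambda_j-\lambda_{j'})\bigr)\,.
\]

If $B=2k/c_1$, then $S_1=0$. Otherwise $B=A\lesssim k$, and $b_{jj'}$ vanishes
unless $|j-j'|\lesssim k/A$. By \eqref{eq:a},
\[
\sum_{j\ne j'}|b_{jj'}|^2\lesssim1/A\,.
\]
The functions $b_{jj'}$ and their derivatives in $u$ are bounded. By
Lemma~\ref{lem:indep}, the moment $\bE|S_1|^{2p}$ changes by $O(k^{-p})$ if we
replace the factors $e(\Psi(j-u))$ by independent variables, uniform on the unit
circle and independent of $u$. For such variables, Khinchin's inequality for
quadratic forms bounds the $2p$-th moment by $C_p(\sum|b_{jj'}|^2)^p$. In both
cases, we conclude that
\begin{equation}\label{eq:S}
\bP\{S\le\tfrac12\}=O(A^{-p})\,.
\end{equation}

Now write $\phi(x)e^x=\int\tau(y')e^{-\im y'x}\,\rd y'$ with a Schwartz function
$\tau$. Then
\[
X(\phi\,e^{-\im yx})=\int f\bigl(1+\im(y+y')\bigr)\,\tau(y')\,\rd y'\,.
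\]
By the Cauchy--Schwarz inequality, $S\le\int|f(1+\im y)|^2\,\rd\nu(y)$. Here
$\nu$ is a non-random measure of bounded total mass. Since $B\le A$, its mass
outside $[-A^2,A^2]$ is $O(A^{-p})$. By \eqref{eq:line} and Chebyshev's
inequality, the integral over $|y|>A^2$ exceeds $\frac14$ with probability
$O(A^{-p})$. Together with \eqref{eq:S}, this proves the lemma.
\end{proof}

\subsection{}
Let $K\subset\bH$ be compact, and let $n(K)$ be the number of zeroes of $f$ in
$K$. Choose $\delta\in(0,\frac12)$ so that $K\subset\{\Re w>2\delta\}$. The
function $f(w)/(w+1)$ belongs to the Hardy space $H^2$ in the half-plane
$\{\Re w>\delta\}$. By \eqref{eq:line}, its norm $\mathcal N$ satisfies
$\bE\,\mathcal N^2=O(1)$.

By Lemma~\ref{lem:hole} and Chebyshev's inequality, outside an event of
probability $O(A^{-p})$ we have $\mathcal N\le A^p$, and there is a point
$w_0=1+\im y$, $|y|\le A^2$, with $|f(w_0)|>c$. The Blaschke factor of each
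point of $K$ has modulus at most $\exp(-c_2A^{-4})$ at $w_0$. Dividing out these
factors, we get
\[
\frac c{|w_0+1|}\lesssim\mathcal N\exp\bigl(-c_2A^{-4}n(K)\bigr)\,.
\]
Hence $\bP\{n(K)>C_pA^5\}=O(A^{-p})$ for every $p$. So every moment of $n(K)$
stays bounded as $H\to\infty$.

The sums $\sum\psi(w_1,\dots,w_m)$ converge in law to the corresponding sum over
the zeroes of $G_+$. We have just shown that they are uniformly integrable, so
their expectations converge as well. The Peres--Vir\'ag theorem gives the value
of the limit.
\hfill$\Box$

\section{Proof of Theorem~\ref{thm:block}}

Let $4^j\le R<4^{j+1}$. Call $R$ \emph{good} if its distance from $4^j$, from
$4^{j+1}$ and from all multiples of $j2^j$ is at least $\sqrt j\,2^j$. The good
radii have density one. So it suffices to prove the convergence along an
arbitrary sequence of good radii, with $\theta$ uniform on $[0,1]$.

Write $R=t_0+2^jD$, where $t_0$ is a multiple of $j2^j$ and
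$\sqrt j\le D\le j$. For large $j$, assumption (A) holds with $Q=1$, $\chi=1$
and $h(t)=4^{-j}(t-t_0)^3$. We have
\[
\kappa(x)=3\bigl(D+2^{-j}Hx\bigr)^2\,,\qquad 1\le2^{-j}H\le2\,,
\]
so (B) holds with $k=D\to\infty$.

With $v_0=0$ and $V=3D^2$, we have exactly $t(v)-t_0=2^jD\sqrt y$. This gives
(C), with $M=2^jD$, $\gamma=1$ and
$b_r=\frac12(\frac12-1)\cdots(\frac12-r+1)$. Lemmas~\ref{lem:clt}
and~\ref{lem:soft}(a) complete the proof.
\hfill$\Box$

\end{document}
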